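\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\def\lra{\longrightarrow}
\def\blr#1{\big\langle#1\big\rangle}
\def\si{\sigma}
\def\de{\delta}
\def\ep{\epsilon}
\def\La{\Lambda}
\def\Om{\Omega}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\bT{\mathbb T}
\def\Z{\mathbb Z}
\def\cA{\mathcal A}
\def\cG{\mathcal G}
\def\cO{\mathcal O}
\def\fB{\mathfrak B}
\def\fM{\mathfrak M}
\def\fk{\mathfrak k}
\def\fp{\mathfrak p}
\def\bG{\mathbf G}
\def\bK{\mathbf K}
\def\uR{\underline{\R}}
\def\id{\mathrm{id}}
\def\SO{\mathrm{SO}}
\def\SU{\mathrm{SU}}
\def\U{\mathrm{U}}
\def\Sp{\mathrm{Sp}}
\def\Spin{\mathrm{Spin}}
\def\Sym{\mathrm{Sym}}
\DeclareMathOperator{\Ad}{Ad}
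\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cok}{cok}

\begin{document}

\title{Orientability in Real Donaldson Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
By a theorem of Donaldson, moduli spaces of instantons on a closed oriented 4-manifold
are orientable.
We determine what becomes of this theorem for connections invariant under an involution,
whose lift to the bundle may be antilinear.
For a simple, simply connected structure group~$G$, the determinant line bundle is orientable
if and only if the symmetric space $G/K$ attached to each non-orientable fixed surface
is spin$^c$.
This can fail only for $\SU(2k\!+\!1)$, $\Spin(2k\!+\!1)$, and~$F_4$.
The criterion follows from a formula, valid for every compact structure group,
for the sign of a gauge transformation in terms of its restriction to the fixed locus.
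We also exhibit a non-orientable moduli space of Real $\SU(3)$-instantons on~$\C\P^2$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

Signed counts of anti-self-dual connections on a 4-manifold rest on Donaldson's
theorem~\cite{Do87} that their moduli spaces are orientable.
Real gauge theory studies the solutions that are invariant under an involution of the manifold,
lifted to the bundle in a way that may be antilinear.
The basic examples are real algebraic surfaces and double covers branched along embedded surfaces.
The fixed locus of an involution on an orientable manifold need not be orientable,
so Donaldson's theorem does not pass to the moduli spaces of invariant connections.
This paper solves the orientability problem for the determinant line bundles that govern them.
Theorem~\ref{thm_sign} gives the sign with which a gauge transformation acts,
for every orientation-preserving involution and every compact structure group.
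For simple, simply connected groups, it leads to the necessary and sufficient condition
of Theorem~\ref{thm_groups}.
Hermitian vector bundles are treated in Corollary~\ref{unitary_crl}.

Without an involution, orientability is proved for unitary groups in~\cite{Do87}
and for connected groups in \cite[Theorem~4.6]{JTU}; see also~\cite{Mi}.
Invariant instantons in rank two are studied in~\cite{Wa}.
The results closest to ours are due to Kronheimer and Mrowka, who orient moduli spaces
of instantons with a singularity along a surface.
They do so for general groups when the surface is oriented and the structure group reduces
along it to the centralizer of a torus~\cite{KM1},
and for $\SU(2)$ when the surface is arbitrary~\cite{KM2}.
Their surfaces need not be branch loci, but their results do not cover antilinear lifts
in ranks above two, and the obstruction found below vanishes in their cases.
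Orientability is singled out as a main difficulty of Real gauge theory in~\cite{TW,OT}.
It has been studied for the Real Seiberg-Witten equations in~\cite{TW},
for real Heegaard Floer homology in~\cite{Bo},
and for real Cauchy-Riemann operators in~\cite{OT,Cr,GZ}, among other works.
To our knowledge, it has not been settled for Real instantons of higher rank.

Throughout this paper, $X$ is a closed connected oriented smooth 4-manifold and
$\si\!\neq\!\id_X$ is a smooth orientation-preserving involution on~$X$.
We fix a $\si$-invariant metric.
Each component~$C$ of the fixed locus~$X^{\si}$ is a point or a closed surface.
We denote the union of the surfaces by~$F$ and set
$$e(C)=\chi(C)+C\!\cdot\!C,$$
where $C\!\cdot\!C\!\in\!\Z$ is the normal Euler number if $C$ is a surface, orientable or not,
and is~0 if $C$ is a point.

An \textsf{equivariant bundle} is a real Euclidean vector bundle $V\!\lra\!X$
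with an orthogonal involution lifting~$\si$.
An \textsf{automorphism} of~$V$ is an orthogonal bundle map that covers~$\id_X$
and commutes with this involution.
An invariant orthogonal connection~$A$ on~$V$ determines a Fredholm operator
\begin{equation}\label{D_e}
D_A=d_A^*\!\oplus\!d_A^+\!:\Om^1(X;V)^{\si}\lra\Om^0(X;V)^{\si}\oplus\Om^+(X;V)^{\si}
\end{equation}
between the $L^2_1$- and $L^2$-completions of the spaces of invariant forms.
The lines
$$\det D_A=\La^{\rm top}\ker D_A\otimes\big(\La^{\rm top}\cok D_A\big)^*$$
form a line bundle over the affine space of such connections.
For an automorphism~$g$ of~$V$, we define $\mu(g)\!\in\!\Z_2$ to be~0 if $g$ preserves
the two orientations of this line bundle and~1 if $g$ interchanges them.

Let $G$ be a compact Lie group with an automorphism~$\theta$ such that $\theta^2\!=\!\id_G$;
the case $\theta\!=\!\id_G$ is allowed.
A \textsf{Real $G$-bundle} is a principal $G$-bundle $P\!\lra\!X$ with a lift~$\tilde\si$
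of~$\si$ such that
$$\tilde\si(pa)=\tilde\si(p)\theta(a),\qquad \tilde\si^2(p)=pz
\qquad\forall~p\!\in\!P,~a\!\in\!G,$$
for some central element~$z$ of~$G$; compare~\cite{At,BGH}.
The lift induces involutions on the bundle of groups~$\Ad P$ and on
the bundle of Lie algebras~$\ad P$.
An inner product on the Lie algebra preserved by~$G$ and~$\theta$ makes $\ad P$
an equivariant bundle.
Let $\cA(P)$ be the space of invariant connections on~$P$,
$\cG(P)$ be the group of invariant sections of~$\Ad P$, and $\fB(P)\!=\!\cA(P)/\cG(P)$.

\begin{dfn}\label{orient_dfn}
The configuration space $\fB(P)$ is \textsf{orientable} if $\mu(\Ad h)\!=\!0$
for every $h\!\in\!\cG(P)$.
\end{dfn}

Let $\fM(P)\!\subset\!\fB(P)$ be the moduli space of invariant anti-self-dual connections~$A$
such that the stabilizer of~$A$ is contained in the center of~$G$ and
$d_A^+$ is surjective on invariant forms.
As in \cite[Section~4.2]{DK}, it is a smooth manifold with tangent spaces $\ker D_A$.
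A loop in~$\fM(P)$ lifts to a path from some~$A$ to~$h^*A$,
and $w_1(\fM(P))$ takes the value $\mu(\Ad h)$ on this loop.
Thus, the orientability of~$\fB(P)$ implies the orientability of~$\fM(P)$
for every invariant metric.

Over a point of~$X^{\si}$, the involution on~$\Ad P$ is an involutive automorphism
of a copy of~$G$.
Up to isomorphism, it depends only on the component~$C$ containing the point.
We denote its fixed subgroup by~$K_C$.
In this way, $P$ attaches a symmetric space $G/K_C$ to each component of the fixed locus.

\begin{thm}\label{thm_groups}
Let $G$ be a compact, simple, simply connected Lie group and $P$ be a Real $G$-bundle
over~$(X,\si)$.
The following are equivalent:
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item $\fB(P)$ is orientable;
\item $G/K_C$ admits a spin$^c$ structure for every non-orientable component~$C$ of~$X^{\si}$;
\item there is no non-orientable component~$C$ of~$X^{\si}$ for which $G/K_C$ is one of
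\begin{equation}\label{list_e}
\begin{gathered}
\SU(n)/\SO(n)~~\text{with}~n\!\ge\!3~\text{odd},\qquad F_4/\Sp(3)\!\cdot\!\SU(2),\\
\Spin(p\!+\!q)/\Spin(p)\!\cdot\!\Spin(q)~~\text{with}~p,q\!\ge\!3~\text{and}~p\!+\!q~\text{odd}.
\end{gathered}
\end{equation}
\end{enumerate}
\end{thm}

In particular, $\fB(P)$ is orientable whenever $F$ is.
The smallest space in~\eqref{list_e} is the Wu manifold $\SU(3)/\SO(3)$.
Each of these spaces occurs for a product bundle over~$\C\P^2$ with complex conjugation.

The general formula involves two invariants of an orthogonal automorphism~$g$
of a Euclidean vector bundle $W$ over a connected space~$B$.
Over $b\!\in\!B$, write $g_b$ as a product of reflections along unit vectors $v_1,\ldots,v_k$.
The product $v_1\!\cdots\!v_k$ in the Clifford algebra of~$W_b$ is one of
the two lifts of~$g_b$ to the Pin group.
The lines spanned by these lifts form a real line bundle $S(g)\!\lra\!B$,
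which we call the \textsf{spinor line} of~$g$.
We define
$$\ep(g)\in\Z_2\quad\text{by}\quad\det g=(-1)^{\ep(g)},
\qquad \de(g)=w_1\big(S(g)\big)\in H^1(B;\Z_2).$$
For a map $g\!:B\!\lra\!\SO(n)$, the class $\de(g)$ is the obstruction to lifting~$g$
to~$\Spin(n)$.

Over a component~$C$ of~$X^{\si}$, an equivariant bundle~$V$ splits into
the $(\pm1)$-eigenbundles $V_C^{\pm}$ of the involution.
An automorphism~$g$ of~$V$ restricts to automorphisms~$g_C^{\pm}$ of them.
Let $I(g)$ be the set of components~$C$ with $\ep(g_C^-)\!=\!1$ and
$$\de_C(g)=\begin{cases}\de(g_C^-),&\text{if}~C\!\not\in\!I(g);\\
\de(g_C^+),&\text{if}~C\!\in\!I(g);\end{cases}
\qquad
b(X,\si)=1-\dim H^1(X;\R)^{\si}+\dim H^+(X;\R)^{\si}.$$

\begin{thm}\label{thm_sign}
Let $g$ be an automorphism of an equivariant bundle over~$(X,\si)$.
Then the sum of the numbers $e(C)$ over $C\!\in\!I(g)$ is even and
\begin{equation}\label{sign_e}
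\mu(g)=\ep(g)\,b(X,\si)+\frac12\sum_{C\in I(g)}\!\!e(C)
+\sum_{C\subset F}\blr{\de_C(g)^2,[C]_{\Z_2}}\quad\mod2.
\end{equation}
\end{thm}

Applied to $g\!=\!\Ad h$, this formula computes $w_1(\fM(P))$ for every compact Lie group~$G$.
Its first term vanishes if $G$ is connected.
Its second term vanishes for anti-holomorphic and anti-symplectic involutions,
since then $C\!\cdot\!C\!=\!-\chi(C)$.

A Hermitian vector bundle $E\!\lra\!X$ with an antilinear isometric lift of~$\si$ is
\textsf{Real} if the lift squares to~1 and \textsf{Quaternionic} if it squares to~$-1$.
In the first case, the fixed vectors form a real vector bundle $E_{\R}\!\lra\!X^{\si}$.
We denote by $\fB(E)$ the configuration space of the unitary frame bundle of~$E$.
We denote by $\fB_0(E)$ the space of invariant connections inducing a given invariant connection
on~$\det E$, modulo the invariant gauge transformations of determinant~1.
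Its orientability is defined as in Definition~\ref{orient_dfn}, using the bundle~$\mathfrak{su}(E)$.

\begin{crl}\label{unitary_crl}
Let $E$ be a Real or Quaternionic bundle of rank~$n$ over~$(X,\si)$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item If $E$ is Quaternionic, then $\fB(E)$ and $\fB_0(E)$ are orientable.
\item If $E$ is Real, then $\fB_0(E)$ is non-orientable if and only if $n\!\ge\!3$ is odd
and $F$ is non-orientable.
For odd~$n$, the same holds for~$\fB(E)$.
\item If $E$ is Real, $n$ is even, and $h$ is an invariant unitary gauge transformation, then
$$\mu(\Ad h)=\frac12\sum_Ce(C)+\sum_C\blr{w_1(E_{\R})^2,[C]_{\Z_2}}\quad\mod2,$$
where both sums are taken over the components~$C$ of~$X^{\si}$ on which $\det h\!=\!-1$.
\end{enumerate}
\end{crl}

The non-orientability of~$\fB(P)$ does not by itself imply that of~$\fM(P)$.
In Section~\ref{eg_sec}, we show that the obstruction is realized by instantons:
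an explicit loop of real stable bundles of rank~3 on~$\C\P^2$ reverses
the orientation of their moduli space.
In the appendix, we extend Theorem~\ref{thm_sign} to manifolds with cylindrical ends,
the setting of Floer theory.
A construction of numerical invariants would also require transversality and compactness results,
which we do not address.

The proof of Theorem~\ref{thm_sign} has three steps.
We first add the line bundle $S(g)$ and a trivial bundle to~$V$, so that the automorphism lifts
to the Spin group.
This changes $\mu(g)$ by a numerical index and accounts for the first two terms in~\eqref{sign_e}.
We then use the connectivity of the Spin group to factor the automorphism, up to homotopy,
into pieces supported near circles; see Lemma~\ref{ext_lmm} and Proposition~\ref{loop_prp}.
Finally, we move each piece to a 4-torus or to~$\C\P^2$ by excision.
This determines the formula up to one universal constant, which is read off
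from the parity of a single index.
Stabilization, instantons moving along loops, and excision to a complex surface
are the tools of Donaldson's proof; see \cite[Section~3]{Do87} and \cite[Sections~5.4,~7.1]{DK}.
For real bundles over surfaces, the device of canceling a line bundle and then deforming away
the remaining automorphism appears in \cite[Propositions~3.2,~3.3]{GZ}.
The class~$\de$ records the action on Pin structures, which enters the sign formulas
for real Cauchy-Riemann operators in~\cite{Cr}.

\section{Setup}
\label{setup_sec}

Let $D\!:H_0\!\lra\!H_1$ be a Fredholm operator between real Hilbert spaces.
The compact perturbations of~$D$ form an affine space.
Their determinant lines form a line bundle over it; see \cite[Section~A.2]{MS}.
Let $\Gamma(D)$ be the group of pairs $(a_0,a_1)$ of bounded invertible operators
on~$H_0$ and~$H_1$ such that $a_1Da_0^{-1}\!-\!D$ is compact.
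This group acts on the line bundle and thus on its two orientations.
We obtain a locally constant homomorphism
$$\sgn_D\!:\Gamma(D)\lra\Z_2,$$
which is additive under direct sums of operators.

Any two operators~\eqref{D_e} differ by a compact operator.
We denote their common index by~$\ind V$.
For an automorphism~$g$ of~$V$, the pair $(g,g)$ lies in $\Gamma(D_A)$ and
$\mu(g)\!=\!\sgn_{D_A}(g,g)$.
It follows that $\mu(g)$ depends only on the homotopy class of~$g$ and that
\begin{equation}\label{mu_e}
\mu(gg')=\mu(g)\!+\!\mu(g'),\qquad \mu(g\!\oplus\!g')=\mu(g)\!+\!\mu(g'),\qquad
\mu(-\id_V)=\ind V~\bmod 2.
\end{equation}
The last equality holds because $-\id_V$ fixes~$A$ and acts by~$-1$ on the kernel and cokernel.
By continuity, $\mu(g)$ does not depend on the metric on~$X$.
Since continuous automorphisms and homotopies can be approximated by smooth ones,
we do not distinguish between them.

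\begin{lmm}\label{cx_lmm}
If $X$ is a K\"ahler surface and $\si$ is a holomorphic isometry,
then $\mu(g)\!=\!0$ for every automorphism~$g$ of every equivariant bundle~$V$.
\end{lmm}

\begin{proof}
The isomorphisms $\La^1\!\approx\!\La^{0,1}$ and
$\La^0\!\oplus\!\La^+\!\approx\!\La^{0,0}\!\oplus\!\La^{0,2}$ are equivariant.
Suitably normalized, they identify $D_A$ with the operator
$\bar\partial_A^*\!\oplus\!\bar\partial_A$ on the invariant forms with values
in~$V\!\otimes\!\C$.
These operators are complex linear, so their determinant lines have
a continuously varying complex orientation.
It is preserved by~$g$, which acts complex linearly.
\end{proof}

The next lemma is a form of the excision principle; compare \cite[Section~7.1]{DK}
and \cite[Theorem~3.1]{JTU}.
We say that $g$ is \textsf{supported} in an open set~$U$ if it is the identity
outside a compact subset of~$U$.

\begin{lmm}\label{exc_lmm}
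Let $g$ and~$g'$ be automorphisms of equivariant bundles $V\!\lra\!(X,\si)$ and
$V'\!\lra\!(X',\si')$, supported in invariant open sets $U$ and~$U'$.
Suppose an equivariant orientation-preserving diffeomorphism $U\!\lra\!U'$ lifts to
an equivariant isometry of the bundles that takes~$g$ to~$g'$.
Then $\mu(g)\!=\!\mu(g')$.
\end{lmm}

\begin{proof}
We identify $U$ with~$U'$.
Let $Z\!\subset\!U$ be a compact invariant set outside which $g$ is the identity.
After shrinking~$U$ around~$Z$, we can choose the invariant metrics and connections to agree on~$U$.
Let $D$ be the direct sum of the operators~\eqref{D_e} on~$X$ and~$X'$.
Choose a smooth invariant function $\phi\!:U\!\lra\![0,\pi/2]$ with compact support
such that $\phi|_Z\!=\!\pi/2$, and extend it by~0.
For a pair of invariant forms $\xi$ on~$X$ and $\xi'$ on~$X'$, define
$$\Phi(\xi,\xi')=\big((\cos\phi)\xi-(\sin\phi)\xi',~(\sin\phi)\xi+(\cos\phi)\xi'\big).$$
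This is an invertible operator on the domain and on the target of~$D$.
The commutator of~$D$ and~$\Phi$ has order zero and compact support,
so it is compact as an operator from $L^2_1$ to~$L^2$.
Thus, $\Phi\!\in\!\Gamma(D)$.
Over~$Z$, the operator~$\Phi$ interchanges the two components up to sign.
Outside~$Z$, both $g$ and~$g'$ are the identity.
Therefore,
$$\Phi\circ(g\!\oplus\!\id)\circ\Phi^{-1}=\id\!\oplus\!g'.$$
The claim follows by applying the homomorphism~$\sgn_D$.
\end{proof}

We will excise to two model manifolds.
The first is the flat complex torus $\bT\!=\!T^2\!\times\!T^2$ with the holomorphic involution
$(z,z')\!\lra\!(z,-z')$.
The second is $\C\P^2$ with complex conjugation.
An embedded circle $c\!\subset\!F$ is \textsf{two-sided} if its normal bundle in~$F$ is trivial
and \textsf{one-sided} otherwise.

\begin{lmm}\label{model_lmm}
Let $U\!\subset\!X$ be either
\begin{enumerate}[label=(\alph*),leftmargin=*]
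\item the preimage of a tubular neighborhood of an embedded circle in $(X\!-\!X^{\si})/\si$, or
\item an invariant tubular neighborhood of a two-sided circle in~$F$, or
\item an invariant tubular neighborhood of a one-sided circle in~$F$.
\end{enumerate}
There is an equivariant orientation-preserving diffeomorphism from~$U$ to an open subset of~$\bT$
in cases~(a) and~(b), and to any given invariant tubular neighborhood of~$\R\P^1$ in~$\C\P^2$
in case~(c).
\end{lmm}

\begin{proof}
In case~(a), $U$ is one of the two double covers of $S^1\!\times\!\R^3$.
Both occur in~$\bT$, because the free part of~$\bT$ is connected.
For a circle $c\!\subset\!F$ with normal bundle~$\nu$ in~$F$, the orientability of~$X$ implies that
the normal bundle of~$F$ restricts to $\nu\!\oplus\!\R$ on~$c$.
Thus, $U$ is the total space of $\nu\!\oplus\!\nu\!\oplus\!\R$ with the involution $(1,-1,-1)$.
The two possible bundles~$\nu$ occur for a circle in a fixed torus of~$\bT$
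and for $\R\P^1\!\subset\!\R\P^2$.
In all cases, a reflection in a trivial summand~$\R$ is equivariant and reverses the orientation.
The identification can thus be chosen to preserve it.
\end{proof}

We denote by~$\uR$ the product line bundle over~$X$ with the involution $\si\!\times\!\id_{\R}$.

\begin{lmm}\label{ind_lmm}
Let $L$ be an equivariant line bundle and $I$ be the set of components of~$X^{\si}$
over which the involution acts on~$L$ by~$-1$.
Then
$$\ind\uR=-b(X,\si),\qquad \ind L-\ind\uR=\frac12\sum_{C\in I}e(C).$$
\end{lmm}

\begin{proof}
The orthogonal connection on~$L$ is flat.
Hence $-\ind L$ is the dimension of the invariant part of the virtual representation
$$H=H^0(X;L)-H^1(X;L)+H^+(X;L).$$
This gives the first equality.
The Hodge star commutes with~$\si$.
Therefore, the trace of~$\id_X$ or~$\si$ on~$H$ is half the sum of its Lefschetz number
and its equivariant signature, both with coefficients in~$L$.
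These are computed by the equivariant index theorem \cite[Sections~3,~6]{AS}.
For trivial coefficients, a component~$C$ of~$X^{\si}$ contributes $\chi(C)$ to the first
and $C\!\cdot\!C$ to the second.
Twisting by the flat line bundle~$L$ multiplies both contributions by the sign~$s_C$
with which $\si$ acts on~$L|_C$.
It does not change the Euler characteristic~$\chi(X)$ or the signature~$\tau(X)$.
Averaging the two traces, we obtain
$$-\ind L=\frac14\big(\chi(X)\!+\!\tau(X)\big)+\frac14\sum_Cs_C\,e(C).$$
The second equality follows by subtracting the same formula for~$\uR$.
\end{proof}

If $g$ is an automorphism of an equivariant bundle~$V$, then $S(g)$ is preserved by
the involution induced on the Clifford bundle of~$V$.
It is thus an equivariant line bundle.
Clifford multiplication gives equivariant isomorphisms
\begin{equation}\label{S_e}
S(gg')\approx S(g)\!\otimes\!S(g'),\qquad S(g\!\oplus\!g')\approx S(g)\!\otimes\!S(g').
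\end{equation}
Furthermore, $S(\id_V)\!=\!\uR$, and $S(-\id_L)\!=\!L$ for a line bundle~$L$.
The same identities hold in the absence of an involution.
In particular, $\ep$ and~$\de$ are additive under products and direct sums.
Over a component~$C$ of~$X^{\si}$, the line $S(g)$ is spanned by a product of vectors of~$V_C^+$
and vectors of~$V_C^-$.
The number of the latter is congruent to~$\ep(g_C^-)$ modulo~2.
Thus,
\begin{equation}\label{Sfix_e}
\si~\text{acts on}~S(g)|_C~\text{by}~(-1)^{\ep(g_C^-)},\qquad
w_1\big(S(g)|_C\big)=\de(g_C^+)+\de(g_C^-).
\end{equation}

\section{Topological preliminaries}
\label{top_sec}

In this section, we construct gauge transformations supported near circles
and show that they generate the homotopy classes relevant to Theorem~\ref{thm_sign}.
We use obstruction theory for sections of fiber bundles as in \cite[Part~III]{St}.

Let $G$ be a compact, simple, simply connected Lie group.
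It is 2-connected and $\pi_3(G)\!\approx\!\Z$.
Every automorphism of~$G$ acts trivially on~$\pi_3(G)$, because it preserves the Cartan 3-form.
The fixed subgroup~$K$ of an involutive automorphism is connected
\cite[Chapter~VII, Theorem~8.2]{He}.
Let $\fk$ and~$\fp$ be the $(+1)$- and $(-1)$-eigenspaces in the Lie algebra of~$G$.
We define a homomorphism
$$w\!:\pi_1(K)\lra\Z_2$$
by setting $w(x)\!=\!0$ if and only if the image of~$x$ in~$\SO(\fp)$ lifts to a loop
in~$\Spin(\fp)$.

A \textsf{group bundle} over~$(X,\si)$ is a locally trivial bundle of groups $\bG\!\lra\!X$
with such a fiber~$G$, together with an involution that lifts~$\si$ and acts by isomorphisms
of the fibers.
Nearby homomorphisms from a finite group to a compact Lie group are conjugate by an element close
to the identity.
Hence the fixed subgroups over a component~$C$ of~$X^{\si}$ form a locally trivial
bundle of groups $\bK_C\!\lra\!C$ with a connected fiber~$K_C$.
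The fundamental groups of its fibers form a local system~$\pi_1\bK_C$.
An invariant section~$h$ of~$\bG$ restricts to a section of~$\bK_C$.
We denote by
$$[h]_C\in H^1(C;\pi_1\bK_C)$$
the primary obstruction to deforming this restriction to the identity section.

The Lie algebras of the fibers of~$\bG$ form an equivariant bundle,
on which $h$ acts by an automorphism $g\!=\!\Ad h$.
Since $G$ and~$K_C$ are connected,
\begin{equation}\label{Ad_e}
\ep(g)=0,\qquad\ep(g_C^{\pm})=0,\qquad \de(g_C^-)=w_*[h]_C.
\end{equation}
To see the last equality, deform $h|_C$ to the identity at the vertices of a triangulation of~$C$.
Along each edge, $h$ is then a loop in~$K_C$.
Both sides are represented by the cocycle that assigns to the edge the value of~$w$ on this loop.

\begin{lmm}\label{ext_lmm}
Let $\bG$ be a group bundle, $c$ be an embedded circle in a component~$C$ of~$F$,
and $x$ be an element of the fiber of $\pi_1\bK_C$ over a point of~$c$.
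Suppose the monodromy around~$c$ takes $x$ to~$x$ if $c$ is two-sided
and to~$-x$ if $c$ is one-sided.
For every invariant neighborhood~$U$ of~$c$ in~$X$, there is an invariant section~$h$ of~$\bG$
supported in~$U$ such that
\begin{enumerate}[label=$\bullet$,leftmargin=*]
\item $h|_{X^{\si}}$ is the identity outside a tubular neighborhood $B$ of~$c$ in~$C$, and
\item the restriction of~$h$ to a fiber of the interval bundle $B\!\lra\!c$ represents~$x$.
\end{enumerate}
\end{lmm}

\begin{proof}
Choose a closed tubular neighborhood $B\!\subset\!C\!\cap\!U$ of~$c$ and cut it along a fiber.
Over the resulting rectangle, the bundle $\bK_C$ is trivial.
A loop representing~$x$ on the fiber determines loops in~$K_C$ on two opposite sides
of the rectangle.
By the assumption on the monodromy, these loops are homotopic.
A homotopy between them is a section~$f$ of~$\bK_C|_B$ which is the identity on~$\partial B$
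and represents~$x$ on the fiber.

Let $\pi\!:N\!\lra\!B$ be the restriction to~$B$ of a closed normal disk bundle of~$C$,
with radius small enough that $N\!\subset\!U$.
Radial parallel transport with respect to an invariant connection identifies $\bG|_N$
with $\pi^*(\bG|_B)$ equivariantly.
Thus, $\pi^*f$ is an invariant section over~$N$.
Let $Y\!\subset\!N$ be the circle bundle.
It is a compact connected oriented 3-manifold with boundary,
on which $\si$ acts freely and preserves the orientation.
The section $\pi^*f$ is the identity on~$\partial Y$.

Invariant sections over~$Y$ are the sections of a bundle over $Y/\si$ with fiber~$G$.
The only obstruction to deforming $\pi^*f|_Y$ to the identity through invariant sections,
relative to~$\partial Y$, is therefore a class
$$o\in H^3\big(Y/\si,\partial Y/\si;\pi_3(G)\big)\approx\Z.$$
Its pullback to~$Y$ is the obstruction to such a deformation through arbitrary sections.
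This pullback vanishes: since $G$ is 2-connected, $f$ can already be deformed to the identity
as a section of~$\bG|_B$, relative to~$\partial B$.
The pullback homomorphism is multiplication by~2 on~$\Z$, and so $o\!=\!0$.

We define $h$ to be $\pi^*f$ on the disk bundle of half the radius.
On the rest of~$N$, which is $Y\!\times\![0,1]$, we define it by the deformation just obtained.
This section is the identity on~$\partial N$ and extends by the identity over~$X$.
\end{proof}

For $n\!\ge\!3$, let $R_n$ be $\R^n\!\oplus\!\R^n$ with the involution $(1,-1)$.
The induced involution of the Clifford algebra makes $X\!\times\!\Spin(R_n)$ a group bundle.
Its invariant sections are the equivariant maps $h\!:X\!\lra\!\Spin(R_n)$.
Such a map induces an automorphism~$\bar{h}$ of the equivariant bundle $X\!\times\!R_n$.
As in~\eqref{Sfix_e}, the fixed subgroup of $\Spin(R_n)$ is the preimage
of $\SO(n)\!\times\!\SO(n)$, i.e.
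$$K_n=\big(\Spin(n)\!\times\!\Spin(n)\big)\big/\{\pm(1,1)\}.$$
Its fundamental group is~$\Z_2$, and the generator projects to the generator of $\pi_1(\SO(n))$
in each factor.
Thus,
\begin{equation}\label{spin_e}
\de\big(\bar{h}_C^-\big)=[h]_C\in H^1(C;\Z_2).
\end{equation}

\begin{prp}\label{loop_prp}
Let $n\!\ge\!3$ and $h\!:X\!\lra\!\Spin(R_n)$ be an equivariant map such that $[h]_C\!=\!0$
for every component~$C$ of~$F$.
Then $h$ is equivariantly homotopic to a map supported in an open set of type~(a)
of Lemma~\ref{model_lmm}.
\end{prp}

\begin{proof}
By the assumption, $h|_{X^{\si}}$ lifts to the universal cover of~$K_n$.
This cover is 2-connected, so $h|_{X^{\si}}$ is homotopic in~$K_n$ to the constant map~1.
By the equivariant homotopy extension property, we can assume that $h\!=\!1$ on
a closed invariant tubular neighborhood of~$X^{\si}$.
Let $M$ be the quotient by~$\si$ of the closure of its complement.
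This is a compact connected oriented 4-manifold, possibly without boundary.
The map~$h$ is a section of a bundle over~$M$ with fiber $\Spin(2n)$ and is the identity
on~$\partial M$.

Since $2n\!\ge\!6$, the fiber is 2-connected, its~$\pi_3$ is~$\Z$, and its~$\pi_4$ vanishes.
The homotopy class of such a section relative to~$\partial M$ is therefore determined by
its primary difference from the identity section,
$$d(h)\in H^3(M,\partial M;\Z)\approx H_1(M;\Z).$$
Represent $d(h)$ by an embedded oriented circle in the interior of~$M$,
with a closed tubular neighborhood $S^1\!\times\!D^3$.
The monodromy of the bundle around this circle acts trivially on~$\pi_3$.
Hence there is a section~$h'$ over $S^1\!\times\!D^3$ which is the identity on the boundary
and represents a generator of~$\pi_3$ on each normal disk.
We extend it by the identity over~$M$.
For one of the two choices of the generator, $d(h')\!=\!d(h)$, and then $h$ is homotopic to~$h'$.
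\end{proof}

The remaining two lemmas are needed for the applications of Theorem~\ref{thm_sign}.
The compact simply connected symmetric spaces that are spin are classified in~\cite{CG}.
We include the short computation for the cases we need.

\begin{lmm}\label{symm_lmm}
Let $K$ be the fixed subgroup of an involutive automorphism of a compact, simple,
simply connected Lie group~$G$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The group $\pi_1(K)$ is $0$, $\Z$, or~$\Z_2$.
\item The space $G/K$ is spin if and only if $w\!=\!0$.
It is spin$^c$ if and only if $w\!=\!0$ or $\pi_1(K)\!\approx\!\Z$.
\item The spaces $G/K$ that are not spin$^c$ are those in~\eqref{list_e}.
\end{enumerate}
\end{lmm}

\begin{proof}
The first claim is read off from Cartan's classification; see \cite[Chapter~X]{He},
and~\cite{Yo} for the global form of~$K$ in the exceptional groups.
The group $\pi_1(K)$ is~$\Z$ for the Hermitian symmetric spaces.
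It vanishes for $K\!=\!G$, $\SU(2m)/\Sp(m)$, the quaternionic Grassmannians,
the spheres of dimension at least~4, $E_6/F_4$, and $F_4/\Spin(9)$.
It is~$\Z_2$ in the remaining cases, which are listed in the table below.

The space $G/K$ is simply connected, and $H_2(G/K;\Z)\!\approx\!\pi_2(G/K)\!\approx\!\pi_1(K)$.
Over the sphere corresponding to $x\!\in\!\pi_1(K)$, the tangent bundle $G\!\times_K\!\fp$
is clutched by the image of~$x$ in~$\SO(\fp)$.
Thus, $w_2(G/K)\!=\!w$.
A spin$^c$ structure exists if and only if $w$ lifts to a homomorphism to~$\Z$.
This gives the second claim.

Suppose $\pi_1(K)\!\approx\!\Z_2$, with generator~$x$.
Since $x$ is contractible in~$G$, its image in $\SO(\fk\!\oplus\!\fp)$ lifts to a loop
in the Spin group.
Hence $w(x)$ can be computed with~$\fk$ in place of~$\fp$.
If $x$ is represented by a circle subgroup, then $w(x)$ is the parity of the sum~$r$
of the values of the positive roots of~$K$ on this subgroup.
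The class $x$ corresponds to a central element of the universal cover of~$K$,
and we take the minuscule coweight belonging to this element in each simple factor.
The contributions to~$r$ are
$m\!-\!2$ for the element $-1\!\in\!\Spin(m)$ covering the identity of~$\SO(m)$,
$m(m\!-\!1)/2$ for an element of $\Spin(2m)$ covering~$-\id$,
$m^2$ for $-1\!\in\!\SU(2m)$, $m(m\!+\!1)/2$ for $-1\!\in\!\Sp(m)$,
and 27 for the nontrivial central element of~$E_7$.
This gives the following values, with $n,p,q\!\ge\!3$.
$$\begin{array}{ccc|ccc}
G&K&r&G&K&r\\ \hline
\SU(n)&\SO(n)&n\!-\!2&E_6&\SU(6)\!\cdot\!\SU(2)&10\\
\Spin(p\!+\!q)&\Spin(p)\!\cdot\!\Spin(q)&p\!+\!q\!-\!4&E_7&\SU(8)/\Z_2&16\\
G_2&\SO(4)&2&E_7&\Spin(12)\!\cdot\!\SU(2)&16\\
F_4&\Sp(3)\!\cdot\!\SU(2)&7&E_8&\Spin(16)/\Z_2&28\\
E_6&\Sp(4)/\Z_2&10&E_8&E_7\!\cdot\!\SU(2)&28
\end{array}$$
For $\Spin(12)$ and $\Spin(16)$ in the right half of the table, the central element covers~$-\id$.
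The number~$r$ is odd precisely for the spaces in~\eqref{list_e}.
\end{proof}

In every row of the table, $r\!+\!2$ is the dual Coxeter number of~$G$.
Thus, \eqref{list_e} consists of the spaces for which $\pi_1(K)\!\approx\!\Z_2$
and this number is odd.

\begin{lmm}\label{tensor_lmm}
Let $h$ be an orthogonal automorphism of a rank~$n$ Euclidean vector bundle~$W$
over a connected manifold.
Then
$$\ep(\La^2h)=\ep(\Sym^2h)=(n\!-\!1)\ep(h),\qquad
\de(\La^2h)=\de(\Sym^2h)=n\,\de(h)+\ep(h)w_1(W).$$
\end{lmm}

\begin{proof}
It suffices to consider bundles over a circle.
Adding a trivial line with the identity automorphism to~$(W,h)$ adds $\ep(h)$ to each
of the first three expressions and $\de(h)$ to each of the last three.
We can thus assume that $n\!\ge\!3$.
Since $\pi_0(\mathrm{O}(n))$ and $\pi_1(\mathrm{O}(n))$ have order~2,
there are at most four homotopy classes of automorphisms of~$W$.
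The bundle~$W$ is a sum of line bundles $L_1,\ldots,L_n$,
at least one of which is trivial and at least one of which is not.
The automorphisms that are $\pm1$ on each~$L_i$ realize all four values of~$(\ep,\de)$.
We can therefore assume that $h$ is $-1$ on $L_1,\ldots,L_k$ and $+1$ on the other summands.
Then $\ep(h)\!=\!k$ and $\de(h)\!=\!w_1(L_1)\!+\!\ldots\!+\!w_1(L_k)$.
Both $\La^2h$ and $\Sym^2h$ are~$-1$ on the summands $L_i\!\otimes\!L_j$ with $i\!\le\!k\!<\!j$
and are~$+1$ on the rest.
Their invariants are $k(n\!-\!k)$ and $(n\!-\!k)\de(h)\!+\!k(w_1(W)\!+\!\de(h))$,
which agree with the stated values modulo~2.
\end{proof}

\section{Proofs of main statements}
\label{pf_sec}

We first prove Theorem~\ref{thm_sign}, up to a constant, for automorphisms that lift
to the Spin group.
We then reduce the general case to this one and determine the constant.
Theorem~\ref{thm_groups} and Corollary~\ref{unitary_crl} are deduced at the end of the section.

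\begin{prp}\label{kappa_prp}
There is a constant $\kappa\!\in\!\Z_2$, independent of~$(X,\si)$, with the following property.
If $g$ is an automorphism of an equivariant bundle $V\!\lra\!(X,\si)$ such that $\ep(g)\!=\!0$
and $S(g)$ is equivariantly isomorphic to~$\uR$, then
$$\mu(g)=\kappa\sum_{C\subset F}\blr{\de(g_C^-)^2,[C]_{\Z_2}}.$$
\end{prp}

\begin{proof}
Fix an invariant tubular neighborhood~$U_0$ of~$\R\P^1$ in~$\C\P^2$.
Let $h_0\!:\C\P^2\!\lra\!\Spin(R_3)$ be a map supported in~$U_0$ provided by Lemma~\ref{ext_lmm}
for the circle~$\R\P^1$ and the generator of~$\pi_1(K_3)$.
We set $\kappa\!=\!\mu(\bar{h}_0)$.
The inclusion of $R_3$ into~$R_n$ induces an isomorphism from $\pi_1(K_3)$ to~$\pi_1(K_n)$.
By~\eqref{mu_e}, viewing $h_0$ as a map to $\Spin(R_n)$ does not change~$\mu(\bar{h}_0)$.

Every equivariant bundle is an orthogonal summand of $X\!\times\!R_n$ for some $n\!\ge\!3$.
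Extending~$g$ by the identity changes none of the invariants in the statement.
We can thus assume that $V\!=\!X\!\times\!R_n$.
An invariant unit section of~$S(g)$ is then an equivariant map $h\!:X\!\lra\!\Spin(R_n)$
with $\bar{h}\!=\!g$.

Let $\de\!\in\!H^1(F;\Z_2)$ be the class that restricts to $\de(g_C^-)$ on each component~$C$.
Choose embedded circles $c_1,\ldots,c_m\!\subset\!F$ whose sum is Poincar\'e dual to~$\de$.
We define equivariant maps $h_i\!:X\!\lra\!\Spin(R_n)$, supported in tubular neighborhoods
of the circles~$c_i$, as follows.
If $c_i$ is two-sided, $h_i$ is provided by Lemma~\ref{ext_lmm} for the generator of~$\pi_1(K_n)$.
By Lemmas~\ref{model_lmm}, \ref{exc_lmm}, and~\ref{cx_lmm}, $\mu(\bar{h}_i)\!=\!0$.
If $c_i$ is one-sided, $h_i$ is obtained by transferring~$h_0$ to~$X$ by Lemma~\ref{model_lmm}.
By Lemma~\ref{exc_lmm}, $\mu(\bar{h}_i)\!=\!\kappa$.
In both cases,
$$\mu(\bar{h}_i)=\kappa\,(c_i\!\cdot\!c_i),$$
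where $c_i\!\cdot\!c_i\!\in\!\Z_2$ is the self-intersection number in~$F$.

The map $h_i$ sends a loop in~$F$ to the generator of~$\pi_1(K_n)$ exactly when the loop
meets~$c_i$ an odd number of times.
By~\eqref{spin_e}, the map $h'\!=\!hh_1\!\cdots\!h_m$ therefore satisfies $[h']_C\!=\!0$
for every~$C$.
By Proposition~\ref{loop_prp} and Lemmas~\ref{model_lmm}, \ref{exc_lmm}, and~\ref{cx_lmm},
$\mu(\bar{h}')\!=\!0$.
Since the cross terms cancel in pairs modulo~2, we conclude that
$$\mu(g)=\sum_{i=1}^m\mu(\bar{h}_i)=\kappa\sum_{i=1}^mc_i\!\cdot\!c_i
=\kappa\,(c_1\!+\!\ldots\!+\!c_m)\!\cdot\!(c_1\!+\!\ldots\!+\!c_m)
=\kappa\blr{\de^2,[F]_{\Z_2}},$$
as claimed.
\end{proof}

\begin{proof}[{\bf\emph{Proof of Theorem~\ref{thm_sign}}}]
Let $L\!=\!S(g)$ and
$$g'=g\oplus(-\id_L)\oplus(-\id_{\uR})^{\ep(g)+1}.$$
Then $\ep(g')\!=\!0$, and $S(g')\!\approx\!L\!\otimes\!L\!\approx\!\uR$ by~\eqref{S_e}.
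Thus, Proposition~\ref{kappa_prp} applies to~$g'$.

By~\eqref{Sfix_e}, the involution acts on $L|_C$ by~$-1$ if and only if $C\!\in\!I(g)$.
If $C\!\not\in\!I(g)$, the added summands do not contribute to the $(-1)$-eigenbundle over~$C$,
and $\de(g_C'^{\,-})\!=\!\de(g_C^-)$.
If $C\!\in\!I(g)$, then \eqref{Sfix_e} gives
$$\de(g_C'^{\,-})=\de(g_C^-)+w_1(L|_C)=\de(g_C^+).$$
In both cases, $\de(g_C'^{\,-})\!=\!\de_C(g)$.
By~\eqref{mu_e},
$$\mu(g)=\mu(g')+\big(\ind L\!-\!\ind\uR\big)+\ep(g)\ind\uR\quad\mod2.$$
By Lemma~\ref{ind_lmm}, the sum of $e(C)$ over $C\!\in\!I(g)$ is even.
Combining this lemma with Proposition~\ref{kappa_prp}, we obtain
\begin{equation}\label{kappa_e}
\mu(g)=\ep(g)\,b(X,\si)+\frac12\sum_{C\in I(g)}\!\!e(C)
+\kappa\sum_{C\subset F}\blr{\de_C(g)^2,[C]_{\Z_2}}\quad\mod2.
\end{equation}

It remains to show that $\kappa\!=\!1$.
Let $X\!=\!\C\P^2$ with complex conjugation, $V$ be the rank~2 real bundle underlying~$\cO(1)$
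with its standard antilinear involution, and $g\!=\!-\id_V$.
Then $\ep(g)\!=\!0$ and $e(\R\P^2)\!=\!1\!-\!1\!=\!0$.
Both eigenbundles of~$V$ over~$\R\P^2$ are the nontrivial line bundle.
Hence $\de_{\R\P^2}(g)$ is the generator of $H^1(\R\P^2;\Z_2)$, whose square is nonzero.
The right-hand side of~\eqref{kappa_e} thus equals~$\kappa$.

By~\eqref{mu_e}, the left-hand side is the parity of~$\ind V$.
On all $V$-valued forms, invariant or not, $d_A^*\!\oplus\!d_A^+$ is identified with
the Dolbeault operator of $V\!\otimes\!\C\!=\!\cO(1)\!\oplus\!\cO(-1)$,
as in the proof of Lemma~\ref{cx_lmm}.
Its real index is
$$-2\big(\chi(\cO(1))+\chi(\cO(-1))\big)=-2(3+0)=-6.$$
For a unitary connection~$A$, multiplication by~$\sqrt{-1}$ in~$\cO(1)$ commutes with
this operator and interchanges the invariant and anti-invariant forms.
Thus, $\ind V\!=\!-3$ and $\kappa\!=\!1$.
\end{proof}

We deduce Theorem~\ref{thm_groups} from a statement about arbitrary group bundles.
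It also covers connections on bundles with the adjoint structure group,
taken modulo the gauge transformations with values in the simply connected group.

\begin{prp}\label{group_prp}
Let $\bG$ be a group bundle over~$(X,\si)$ with fiber~$G$.
Then $\mu(\Ad h)\!=\!0$ for all invariant sections~$h$ of~$\bG$ if and only if,
for every non-orientable component~$C$ of~$F$, either $G/K_C$ is spin or
$\pi_1\bK_C$ is the constant local system~$\Z$.
\end{prp}

\begin{proof}
By Theorem~\ref{thm_sign} and~\eqref{Ad_e},
\begin{equation}\label{group_e}
\mu(\Ad h)=\sum_{C\subset F}\blr{(w_*[h]_C)^2,[C]_{\Z_2}}.
\end{equation}
The square of a class in $H^1(C;\Z_2)$ vanishes if $C$ is orientable.
It also vanishes if the class has an integral lift, since it equals the Bockstein of the class.
If $G/K_C$ is spin, then $w\!=\!0$.
The stated condition therefore makes every term in~\eqref{group_e} vanish.

Suppose the condition fails for a non-orientable component~$C$.
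By Lemma~\ref{symm_lmm}, $\pi_1(K_C)$ has a generator~$x$ with $w(x)\!=\!1$,
and $\pi_1\bK_C$ is either~$\Z_2$ or a non-constant local system with fiber~$\Z$.
In the first case, let $c\!\subset\!C$ be any one-sided circle.
In the second case, $w_1(C)$ and the monodromy of $\pi_1\bK_C$ are nonzero linear functionals
on $H_1(C;\Z_2)$, so some class lies in neither of their kernels.
We represent it by a single embedded circle~$c$,
by resolving the crossings of a representative and joining the components by bands.
In both cases, $c$ is one-sided and the monodromy around it takes~$x$ to~$-x$.
For the section~$h$ of Lemma~\ref{ext_lmm}, the class $w_*[h]_C$ is Poincar\'e dual to~$c$,
and $h$ is the identity on the other components of~$X^{\si}$.
By~\eqref{group_e}, $\mu(\Ad h)\!=\!c\!\cdot\!c\!=\!1$.
\end{proof}

\begin{proof}[{\bf\emph{Proof of Theorem~\ref{thm_groups}}}]
We claim that the local systems $\pi_1\bK_C$ of the group bundle $\Ad P$ are constant.
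Define $k\!:P|_C\!\lra\!G$ by $\tilde\si(p)\!=\!p\,k(p)$.
Then
$$k(pa)=a^{-1}k(p)\theta(a),\qquad k(p)\,\theta(k(p))=z.$$
Thus, $p\!\lra\!(k(p),\theta)$ is a map to the semidirect product $G\!\rtimes_{\theta}\!\Z_2$
which is equivariant with respect to conjugation by~$G$.
All its values square to~$z$, which has finite order.
Since $P|_C$ is connected, these values form a single $G$-conjugacy class.
The preimage of one value $(k_0,\theta)$ is a reduction of~$P|_C$ to its centralizer in~$G$.
This centralizer is the fixed subgroup of $a\!\lra\!k_0\theta(a)k_0^{-1}$, which is~$K_C$.
Hence $\bK_C$ is associated with a principal $K_C$-bundle through the conjugation action.
Since $K_C$ is connected, it acts trivially on~$\pi_1(K_C)$, and the claim follows.

By Proposition~\ref{group_prp}, $\fB(P)$ is therefore orientable if and only if,
for every non-orientable component~$C$, either $G/K_C$ is spin or $\pi_1(K_C)\!\approx\!\Z$.
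By Lemma~\ref{symm_lmm}, this is equivalent to each of the conditions~(2) and~(3).
\end{proof}

\begin{proof}[{\bf\emph{Proof of Corollary~\ref{unitary_crl}}}]
Let $h$ be an invariant unitary gauge transformation and $g\!=\!\Ad h$.
Since $g$ is the identity on the center of~$\mathfrak{u}(E)$, the number $\mu(g)$ is the same for
$\mathfrak{u}(E)$ and~$\mathfrak{su}(E)$.
Since $\U(n)$ is connected, $\ep(g)\!=\!0$.

If $E$ is Quaternionic, $h|_C$ is a section of a bundle of groups with the 2-connected
fiber~$\Sp(n/2)$.
It is thus homotopic to the identity, and so are~$g_C^{\pm}$.
All terms in~\eqref{sign_e} then vanish, which proves~(1).

Suppose $E$ is Real, and let $h_C$ be the restriction of~$h$ to~$E_{\R}|_C$.
The $(+1)$- and $(-1)$-eigenbundles of $\mathfrak{u}(E)|_C$ consist of the real skew-symmetric
and of the imaginary symmetric endomorphisms.
Thus, $g_C^+\!=\!\La^2h_C$ and $g_C^-\!=\!\Sym^2h_C$.
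If $n$ is even, Lemma~\ref{tensor_lmm} shows that $I(g)$ consists of the components
on which $\det h\!=\!-1$ and that $\de_C(g)\!=\!\ep(h_C)w_1(E_{\R}|_C)$.
This proves~(3).
It also shows that $\mu(g)\!=\!0$ if $\det h\!=\!1$, so $\fB_0(E)$ is orientable.

If $n$ is odd, $I(g)$ is empty by Lemma~\ref{tensor_lmm}.
Only the last sum in~\eqref{sign_e} remains, and it vanishes if $F$ is orientable.
If $n\!=\!1$, then $g$ is the identity.
If $n\!\ge\!3$ and $F$ is non-orientable, we apply Proposition~\ref{group_prp} to
the group bundle~$\SU(E)$, for which $K_C\!=\!\SO(n)$.
By Lemma~\ref{symm_lmm}, it provides a gauge transformation~$h$ of determinant~1
with $\mu(\Ad h)\!=\!1$.
This completes the proof of~(2).
\end{proof}

\section{Example: Real instantons on the projective plane}
\label{eg_sec}

We now show that the obstruction of Theorem~\ref{thm_groups} is realized on a moduli space
of instantons.
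We use two standard facts about holomorphic bundles~$E$ with trivialized determinant
on a projective surface with a Hodge metric.
If $E$ is slope-stable, it has a unique Hermitian metric of determinant~1
whose Chern connection is anti-self-dual, and this connection is irreducible~\cite{Do85}.
The operator $d_A^+$ of this connection is surjective if $H^2(\mathrm{End}_0E)\!=\!0$;
see \cite[Section~6.4]{DK}.

\begin{thm}\label{eg_thm}
Let $X\!=\!\C\P^2$ with the Fubini-Study metric and complex conjugation.
There is a Real $\SU(3)$-bundle $P\!\lra\!X$, with $\theta$ the complex conjugation and $c_2\!=\!6$,
such that the moduli space $\fM(P)$ is non-orientable.
\end{thm}

\begin{proof}
For $t\!\in\![0,1]$, let
$$f_t=(\cos\pi t)\,xyz+(\sin\pi t)\,(x^2y\!+\!y^2z\!+\!z^2x),\qquad
u_t=(x^3,y^3,z^3,f_t)\!:\cO(1)^{\oplus4}\lra\cO(4).$$
The homomorphism $u_t$ is surjective and has real coefficients.
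Its kernel $E_t$ is a holomorphic bundle of rank~3 with an antilinear involution,
a real trivialization of the determinant, and $c_2(E_t)\!=\!6$.

(1) We first show that $E_t$ is slope-stable.
A section of~$E_t$ is a relation
$$\ell_1x^3+\ell_2y^3+\ell_3z^3+\ell f_t=0$$
with linear forms $\ell_1,\ell_2,\ell_3,\ell$.
With $\alpha\!=\!\cos\pi t$ and $\beta\!=\!\sin\pi t$, we have
\begin{gather*}
xf_t\equiv\alpha x^2yz+\beta(xy^2z\!+\!x^2z^2),\qquad
yf_t\equiv\alpha xy^2z+\beta(xyz^2\!+\!x^2y^2),\\
zf_t\equiv\alpha xyz^2+\beta(x^2yz\!+\!y^2z^2)
\end{gather*}
modulo $(x^3,y^3,z^3)$.
These three elements are linearly independent.
This is clear if $\beta\!=\!0$, and it follows from the last terms if $\beta\!\neq\!0$.
Thus, $\ell\!=\!0$, and then $\ell_1\!=\!\ell_2\!=\!\ell_3\!=\!0$.
Hence $H^0(E_t)\!=\!0$.
The exact sequence
$$0\lra\cO(-4)\lra\cO(-1)^{\oplus4}\lra E_t^*\lra0$$
gives $H^0(E_t^*)\!=\!0$.
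A saturated subsheaf of~$E_t$ of rank~1 or~2 and of nonnegative degree would give
a nonzero homomorphism from $\cO(k)$, with $k\!\ge\!0$, to $E_t$ or~$E_t^*$.
Thus, $E_t$ is slope-stable.
By stability and Serre duality,
$$H^2(\mathrm{End}_0E_t)\approx H^0\big(\mathrm{End}_0E_t\!\otimes\!\cO(-3)\big)^*=0.$$

(2) We next construct a loop of instantons.
Let $A_t$ be the anti-self-dual $\SU(3)$-connection on~$E_t$.
By uniqueness, the Hermitian metric and~$A_t$ are invariant under the involution.
They depend smoothly on~$t$ by the implicit function theorem.
Choose a smooth family of equivariant isomorphisms of $\SU(3)$-bundles $\psi_t\!:E_0\!\lra\!E_t$
with $\psi_0\!=\!\id$, and let $P$ be the special unitary frame bundle of~$E_0$.

Since $f_1\!=\!-f_0$, the automorphism $\Psi\!=\!\mathrm{diag}(-1,-1,-1,1)$ of $\cO(1)^{\oplus4}$
satisfies $u_0\!\circ\!\Psi\!=\!-u_1$.
It thus restricts to a real holomorphic isomorphism from~$E_1$ to~$E_0$.
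Since $\det\Psi\!=\!-1$ and $\Psi$ induces~$-1$ on~$\cO(4)$,
this isomorphism preserves the trivializations of the determinants.
By uniqueness, it is an isometry and takes $A_1$ to~$A_0$.
Therefore, $h\!=\!\Psi\!\circ\!\psi_1$ lies in~$\cG(P)$.
The path $\psi_t^*A_t$ joins $A_0$ to~$h^*A_0$ and defines a loop in~$\fM(P)$.

(3) It remains to compute $\mu(\Ad h)$.
Let $j_t\!:E_t\!\oplus\!\cO(4)\!\lra\!\cO(1)^{\oplus4}$ be the splitting of~$u_t$ given by
the orthogonal complement of~$E_t$ in the standard metric.
Then
$$j_0\circ\big(h\oplus(-\id)\big)\circ j_0^{-1}
=\Psi\circ\big(j_1\circ(\psi_1\!\oplus\!\id)\circ j_0^{-1}\big).$$
The second factor on the right is joined to the identity by the path
$j_t\!\circ\!(\psi_t\!\oplus\!\id)\!\circ\!j_0^{-1}$ of equivariant isomorphisms.
We restrict these maps to the real subbundles over~$\R\P^2$.
By polar decomposition, $\de$ extends to a homotopy invariant of arbitrary linear automorphisms
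and does not depend on the metric.
The real part of~$\cO(4)$ is trivial, while $w_1$ of the real part of~$\cO(1)$ is
the generator~$a$ of $H^1(\R\P^2;\Z_2)$.
Thus, the restriction $h_{\R}$ of~$h$ to the real part of~$E_0$ satisfies
$$\de(h_{\R})=\de(\Psi_{\R})=3a=a.$$
Since $\det h\!=\!1$, Lemma~\ref{tensor_lmm} and Theorem~\ref{thm_sign} give
$$\mu(\Ad h)=\blr{(3a)^2,[\R\P^2]_{\Z_2}}=1.$$
The loop therefore reverses the orientation of~$\fM(P)$.
\end{proof}

\appendix

\section{Extension of Theorem~\ref{thm_sign} to cylindrical ends}
\label{cyl_app}

In this appendix, $X$ is obtained by attaching cylindrical ends to a compact connected
oriented 4-manifold with nonempty boundary.
The involution and the equivariant bundle~$V$ are products along the ends.
We assume that $A$ is an invariant connection for which~\eqref{D_e} is Fredholm,
possibly between exponentially weighted spaces.
An automorphism~$g$ of~$V$ with compact support again determines an element of~$\Gamma(D_A)$
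and thus a sign~$\mu(g)$.

For such an automorphism, $\ep(g)\!=\!0$ and every component in~$I(g)$ is compact.
Over a noncompact component~$C$ of~$F$, the line bundle $S(g_C^-)$ is canonically trivialized
outside a compact set.
Its first Stiefel-Whitney class $\de_C(g)$ thus lies in the compactly supported cohomology of~$C$,
and its square can be evaluated on~$[C]_{\Z_2}$.

\begin{thm}\label{cyl_thm}
For every compactly supported automorphism~$g$ of~$V$,
$$\mu(g)=\frac12\sum_{C\in I(g)}\!\!e(C)+\sum_{C\subset F}\blr{\de_C(g)^2,[C]_{\Z_2}}\quad\mod2.$$
In particular, $\mu(g)\!=\!0$ if $X\!=\!\R\!\times\!Y$ and $\si$ is induced by
an involution of the closed 3-manifold~$Y$.
\end{thm}

\begin{proof}
Cut off the ends of~$X$ beyond the support of~$g$, and let $X'$ be the double of
the resulting compact manifold.
The involution and the bundle extend to~$X'$ by doubling.
Let $g'$ be the automorphism that equals~$g$ on the first half and the identity on the second.
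The proof of Lemma~\ref{exc_lmm} uses only that the two operators are Fredholm and that
$\phi$ has compact support.
Thus, $\mu(g)\!=\!\mu(g')$.
The formula follows by applying Theorem~\ref{thm_sign} to~$g'$.
If $X\!=\!\R\!\times\!Y$, every component of~$X^{\si}$ is an open annulus.
The set $I(g)$ is then empty, and the squares vanish because annuli are orientable.
\end{proof}

Consequently, compactly supported gauge transformations never reverse the orientation
of the determinant line over a space of Floer trajectories, whatever the compact structure group.
An obstruction can arise only on cobordisms that are not products.

\end{document}
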